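\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Exact Bounds for Monochromatic Diameter Two Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pf}[1]{\noindent\underline{Proof of #1.}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $f(n,k)$ be the largest integer such that every $k$-coloring of the edges of $K_n$ has a monochromatic diameter two subgraph on at least $f(n,k)$ vertices. Fowler proved that for $k\ge3$ the lower bound supplied by stars is asymptotically correct. We prove that it is exactly correct for every $k\ge4$ and every $n$. For $k=3$ we prove that it is never off by more than one, that it is exact on nine of the eighteen residue classes modulo $18$, and that it is not exact for $n=10$.
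\end{abstract}

\section{Introduction}

Ramsey's Theorem finds a large monochromatic subgraph of diameter one in every edge coloring of a sufficiently large complete graph. Erd\H os asked how much larger a subgraph can be found when diameter two is allowed (see \cite{Fow}). For $n\ge2$, let $f(n,k)$ be the largest integer such that every $k$-coloring of the edges of $K_n$ has a monochromatic subgraph of diameter at most two on at least $f(n,k)$ vertices. Distances are measured inside the subgraph.

Stars give a lower bound. If every color class has maximum degree at most $d$, then $n\le kd+1$. Equality makes every class $d$-regular, so that $nd$ is even. Hence $n\le N_k(d)$, where $N_k(d)=kd$ if $k$ is even and $d$ is odd, and $N_k(d)=kd+1$ otherwise. It follows that $f(n,k)\ge\sigma(n,k)$, where
\[
\sigma(n,k)=1+\min\{d:n\le N_k(d)\}=1+\left\lceil\frac{n-1}{k}\right\rceil+\varepsilon .
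\]
Here $\varepsilon=1$ if $k$ is even and $n-1$ is an odd multiple of $k$, and $\varepsilon=0$ otherwise. Burr and Roberts \cite{BR} showed that no larger star can be guaranteed.

The closest earlier work is that of Fowler \cite{Fow}, who proved that $f(n,2)=\lceil 3n/4\rceil$ and that stars are asymptotically optimal for $k\ge3$. For $k\ge4$ he obtained $f(n,k)\le\sigma(n,k)+6$ when $n\equiv1\pmod{2k}$. For three colors he obtained $f(n,3)\le\sigma(n,3)+2$ when $n\equiv1\pmod{18}$ and $n\ge55$. Deleting vertices from his colorings leaves an error of at most $7$ for the intermediate values of $n$. We know of no later improvement of these bounds. Erd\H os and Fowler \cite{EF} studied diameter two subgraphs that may use several colors. Mubayi \cite{Mub} introduced the problem for general diameter, and Letzter \cite{Let} showed that for $k\ge3$ diameter four guarantees $n/(k-1)$ vertices. Ruszink\'o, Song and Szabo \cite{RSS} gave further colorings, for small $k$, in which diameter two does not reach $n/(k-1)$.

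Can anything at all be gained over a star when $k\ge3$? We show that this happens for some $n$ if and only if $k=3$.

In Section 2 we prove that
\[
\sigma(n,3)\le f(n,3)\le\sigma(n,3)+1\qquad\mbox{for all }n\ge2.
\]
The lower value is the true one when $n\equiv2\pmod 3$ or $n\equiv6,12,13\pmod{18}$, and the upper value is the true one when $n=10$. We have not been able to decide between the two values in general on the other nine residue classes. In Section 3 we prove our main result,
\[
f(n,k)=\sigma(n,k)\qquad\mbox{for all }k\ge4\mbox{ and all }n\ge2.
\]
With Fowler's theorem for two colors, this answers the question of Erd\H os exactly for every $k\ne3$.

Our three-colorings have the same shape as Fowler's, with different endpoints, and for $k=4,6$ we give a sharper analysis of his colorings. The other cases use a different construction, modeled on the frames of design theory. We also use the inequalities
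\begin{equation}\label{mono}
f(n,k)\le f(n+1,k)\le f(n,k)+1 .
\end{equation}
The first follows by deleting a vertex. The second, noted in \cite{Fow}, follows by duplicating one.

\section{Three Colors}

A \emph{club} of a graph $G$ is a set of vertices that induces a subgraph of diameter at most two, and $c(G)$ denotes the largest size of a club. The vertex set of any diameter two subgraph is a club, so it is enough to bound $c$ on each color class.

We write $[a,b]$ for $\{a,a+1,\dots,b\}$, either in $\Z$ or in $\Z_n$, and call such a set an \emph{interval}. The \emph{length} of a pair $x,y\in\Z_n$ is the least absolute value of an integer congruent to $x-y$. As in \cite{Fow}, the \emph{circle graph} determined by a set $T$ has vertex set $\Z_n$, and its edges are the pairs with length in $T$. Multiplication by a unit of $\Z_n$ carries a circle graph to an isomorphic one. A length is \emph{forbidden} if pairs of that length are nonadjacent and have no common neighbor. A club contains no pair of forbidden length. The \emph{steps} of a nonempty set $S\subseteq\Z_n$ are the differences between cyclically consecutive elements. They are positive integers with sum $n$.

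We prove four lemmas and then the theorem for three colors.

\begin{lemma}\label{arc}
Let $n\ge2b+2$, and suppose that no pair in $S\subseteq\Z_n$ has length greater than $b$. Then $S$ lies in an interval of $b+1$ points, or $|S|\le3b+3-n$. In particular, if $n\ge4p+2$, the circle graph $C$ determined by $[1,p]$ has $c(C)\le2p+1$.
\end{lemma}

\pf{Lemma \ref{arc}}
Assume that $0\in S$, represent $S$ by integers in $[-b,b]$, and let $y$ and $z$ be its greatest and least elements. If $y-z\le b$ we are done. Otherwise $z<0<y$, and the pair $y,z$ has length $n-(y-z)\le b$. Thus $0,y,z$ cut the circle into three arcs, each of length at most $b$.

Let $J=[b+1,n-b-1]$, so that $S$ and $S+J$ are disjoint. For $x\in\{0,y,z\}$, the interval $x+J$ misses the two arcs that end at $x$, and so lies inside the third. Hence $S$ has at least three steps greater than $|J|$. Since $|S+J|$ is the sum of $\min(g,|J|)$ over the steps $g$ of $S$,
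\[
n\ge|S|+|S+J|\ge2|S|+3(|J|-1)=2|S|+3(n-2b-2).
\]
This proves the first assertion. For the second take $b=2p$.
\done

The next lemma refines the decomposition into intervals used in Lemma 3 of \cite{Fow}.

\begin{lemma}\label{blocks}
Let $u,p,n$ be positive integers with $3u\le2p+3$, $13u<11p$ and $n\ge4p$. Suppose that $S\subseteq\Z_n$ has no pair with length in $[u,p]$, and that $|S|>n-4p$. Then $|S|\le3u$. If equality holds, $S$ consists of three intervals of $u$ points, separated by steps greater than $p$.
\end{lemma}

\pf{Lemma \ref{blocks}}
Regard $S$ as a periodic subset of $\Z$. It has no difference in $[u,p]$. Put $h=p-u+1$, so that $3h\ge p$ and $2h+2\ge u$. Call a step \emph{short} if it is at most $h$, \emph{long} if it exceeds $p$, and \emph{medium} otherwise. A medium step is less than $u$.

A sequence of differences of elements of $S$ that starts below $u$ and increases by at most $h$ at a time must stay below $u$. In particular, not all steps are short. Cut $S$ into \emph{blocks} at the steps that are not short. By the same observation, every block lies in an interval of $u$ points. If blocks $X<Y$ are separated by a medium step, it also gives
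\begin{equation}\label{two}
\max Y-\min X\le u-1,
\end{equation}
and hence $|X|+|Y|<u$. If consecutive blocks $X<Y<Z$ are separated by two medium steps, then $\min Z-\max X\ge2h+2\ge u$, so in fact $\min Z-\max X\ge p+1$. Adding (\ref{two}) for $X,Y$ and for $Y,Z$ now gives
\begin{equation}\label{three}
|X|+|Y|+|Z|\le2(u-1)-(p+1)+3=2u-p<u.
\end{equation}

Suppose that one period has $q$ long steps and $m$ medium steps. Counting the points they skip gives $qp+mh\le n-|S|<4p$, and therefore $3q+m\le11$. If $q=0$, we sum (\ref{three}) over the $m$ choices of $X$ in a period and obtain $3|S|\le11(2u-p)<9u$.

If $q\ge1$, the long steps cut a period into $q$ runs. Divide a run with $j$ medium steps into $\lfloor j/3\rfloor+1$ batches of consecutive blocks, each batch but the last having three blocks. Every batch has at most $u$ points, and if $j\ge1$ the first batch has fewer. There are at most $q+\lfloor m/3\rfloor\le3$ batches in all. Hence $|S|\le3u$, and equality requires $m=0$, $q=3$ and $u$ points in each block.
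\done

\begin{lemma}\label{circ}
Let $p\ge3$, $6p-1\le n\le6p+2$ and $e\in\{0,1\}$. Suppose that $a=(n-p+1+e)/3$ is an integer, and put $b=a+p-1$. Let $C_1$ and $C_3$ be the circle graphs on $\Z_n$ determined by $[1,p]$ and $[a,b]$, and let $C_2$ consist of the remaining edges of $K_n$. Then
\[
c(C_1)\le2p+1,\qquad c(C_2)\le n-4p,\qquad c(C_3)\le2p+1+e.
\]
\end{lemma}

\pf{Lemma \ref{circ}}
Note that $2a+b=n+e$. Put $L=[p+1,a-1]$, $M=[b+1,n-b-1]$ and $u=n-2b-1$. Then
\[
3u=n-4p+1-2e,\qquad |M|=u\ge2,\qquad |L|=u-1+e.
\]
The bound for $C_1$ is in Lemma \ref{arc}.

In $C_3$, the ends of a path with two edges differ, up to sign, by an element of $[0,p-1]$ or $[2a,2b]$. Since $n-2a\le b$, all lengths greater than $b$ are forbidden. By Lemma \ref{arc}, a club either has at most $3b+3-n=2p+1+e$ points or can be rotated into $[0,b]$. Every edge inside $[0,b]$ joins $[0,p-1]$ to $[a,b]$, so a club of the second kind has at most $2p$ points.

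In $C_2$ the neighborhood of $0$ is $L\cup M\cup(-L)$, and $M=-M$. The elements of $L-L$ and $M-M$ have absolute value at most $u-1$, while $M-L$ and $L+L$ lie in $[p+1,n-p-1]$. Up to sign these are all the sums of two neighbors of $0$. Thus the lengths in $[u,p]$ are forbidden. Let $S$ be a club of $C_2$, and suppose that $|S|>n-4p$.

We have $3u\le2p+3$. This implies $13u<11p$ when $p\ge6$, and also when $p=4,5$ because $u$ is an integer. When $p=3$, the inequality $13u<11p$ fails only for $u=3$, that is, for $n=20$. Assume for now that $n\ne20$, so that Lemma \ref{blocks} applies. Since $3u=n-4p+1-2e$, we must have $e=0$ and $|S|=3u$. Hence $S$ consists of three intervals of $u$ points, separated by steps greater than $p$.

The ends of one of these intervals have a common neighbor in $S$, which we may take to be $0$. Their difference $u-1$ is not in $L-L$, since $|L|=u-1$. So they are the ends of $M$, and the interval is $M$. A second interval contains $0$. The third is at distance greater than $p$ around the circle from both $0$ and $M$, so it lies in $L$ or in $-L$. This contradicts $|L|=u-1$.

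Finally, let $n=20$. Then $C_2$ is determined by $\{4,5,9,10\}$, and after multiplication by $7$ it is determined by $\{3,5,8,10\}$. In the latter graph the length $1$ is forbidden, and the nonadjacent vertices $x$ and $x+6$ have $x+3$ as their only common neighbor. If $|S|\ge9$, all but at most two steps of $S$ equal $2$, so some three consecutive steps equal $2$. Then $x,x+6\in S$ and $x+3\notin S$ for some $x$, a contradiction. Hence $|S|\le8=n-4p$.
\done

\begin{lemma}\label{cubic}
Every cubic graph $G$ on ten vertices with $c(G)\le4$ is bipartite.
\end{lemma}

\pf{Lemma \ref{cubic}}
The graph $G$ has no $5$-cycle. Suppose that it has a shortest odd cycle, of length $\ell$. If $\ell\ge7$, then the cycle is induced and no other vertex has three neighbors on it. Counting the edges that leave the cycle gives $\ell\le2(10-\ell)$, which is false.

So $G$ has a triangle $xyz$. Let $x',y',z'$ be the third neighbors of $x,y,z$. If these are distinct, then no two of them are adjacent or have a common neighbor, since there is no $5$-cycle. This requires twelve vertices. We may therefore assume that $x'=y'=w$. Let $H=G-\{x,y,z,w\}$. If $z'=w$, then $H$ is cubic. Otherwise let $w'$ be the third neighbor of $w$. The absence of $5$-cycles shows that $w'$ and $z'$ are distinct and nonadjacent, so $H+w'z'$ is cubic.

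In either case $H$ contains a cubic graph on six vertices with one vertex deleted. That cubic graph is $K_{3,3}$ or the triangular prism. So $H$ contains $K_{2,3}$ or a $5$-cycle, contrary to $c(G)\le4$.
\done

\begin{theorem}\label{t3}
For every $n\ge2$,
\[
\sigma(n,3)\le f(n,3)\le\sigma(n,3)+1.
\]
If $n\equiv2\pmod3$ or $n\equiv6,12,13\pmod{18}$, then $f(n,3)=\sigma(n,3)$. On the other hand, $f(10,3)=\sigma(10,3)+1=5$.
\end{theorem}

\pf{Theorem \ref{t3}}
We have $\sigma(n,3)=2p+1$ for $6p-1\le n\le6p+1$, and $\sigma(6p+2,3)=2p+2$. Clearly $f(2,3)=2$.

The sets $\{1\},\{2\},\{3\}$ split $K_7$ into three $7$-cycles. The sets $\{1,2\}$, $\{3,6\}$, $\{4,5\}$ split $K_{13}$ into three circle graphs, the second and third being the images of the first under multiplication by $3$ and $4$. By Lemma \ref{arc}, $f(6p+1,3)\le2p+1$ for $p=1,2$. For $p\ge3$, Lemma \ref{circ} with $e=0$ gives $f(n,3)\le2p+1$ for $n=6p-1$, $6p$ or $6p+1$, according as $p\equiv0$, $1$ or $2\pmod3$. By (\ref{mono}), this settles $n\equiv5\pmod6$ and $n\equiv6,12,13\pmod{18}$.

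The bound $f(6p+2,3)\le2p+2$ now follows from (\ref{mono}) if $p=1$ or $p\equiv2\pmod3$. For the other $p\ge3$ it follows from Lemma \ref{circ}, with $e\equiv p\pmod3$. Thus the lower bound is exact for all $n\equiv2\pmod3$. For any $n$, choose $n'\in[n,n+2]$ with $n'\equiv2\pmod3$. Then $f(n,3)\le f(n',3)=\sigma(n',3)\le\sigma(n,3)+1$.

If a three-coloring of $K_{10}$ had no monochromatic club of size greater than $4$, all three classes would be cubic, and hence bipartite by Lemma \ref{cubic}. But a union of three bipartite graphs has chromatic number at most $8$. So $f(10,3)=5$.
\done

\section{Four or More Colors}

\begin{theorem}\label{t4}
For all integers $k\ge4$ and $n\ge2$,
\[
f(n,k)=
\begin{cases}
2+\dfrac{n-1}{k}&\mbox{if $k$ is even and $n-1$ is an odd multiple of $k$,}\\[2ex]
1+\left\lceil\dfrac{n-1}{k}\right\rceil&\mbox{otherwise.}
\end{cases}
\]
\end{theorem}

\pf{Theorem \ref{t4}}
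The right side is $\sigma(n,k)$, so only the upper bound is needed. Call the pair $(k,d)$ \emph{good} if the complete graph on $N_k(d)$ vertices has a $k$-coloring in which every monochromatic club has at most $d+1$ vertices. By (\ref{mono}), it suffices to show that $(k,d)$ is good for all $k\ge4$ and $d\ge1$. The number $N_k(1)$ is even and at most $k+1$, so a one-factorization settles $d=1$. From now on $d\ge2$. We describe the graphs from which most of our color classes are built, and then cover all remaining pairs $(k,d)$ in four lemmas.

A \emph{part} is a copy of $\Z_d$. Let $V,V'$ be disjoint parts and let $1\le w\le d-1$. The \emph{band} from $V$ to $V'$ with \emph{width} $w$ and \emph{offset} $t$ joins $x\in V$ to $y\in V'$ whenever $y-x\in[t,t+w-1]$. It is also a band of width $w$ from $V'$ to $V$. The complete bipartite graph between two parts can be split into bands of any prescribed widths with sum $d$.

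Suppose that nonempty sets $A\subseteq V$ and $B\subseteq V'$ are completely joined in this band. We claim that
\begin{equation}\label{band}
|A|+|B|\le w+1.
\end{equation}
Indeed, $B$ is disjoint from $A+[t+w,t+d-1]$. Adding $\{0,1\}$ to a nonempty proper subset of $\Z_d$ increases its size by the number of its maximal intervals. Doing this $d-w-1$ times shows that $A+[t+w,t+d-1]$ has at least $|A|+d-w-1$ elements, which proves (\ref{band}). The argument also describes equality when $w\le d-2$. In that case $A$ is an interval and $B$ is the complement of $A+[t+w,t+d-1]$. So $B$ is an interval whose first element is the last element of $A$ plus $t$.

A \emph{necklace} of length $m\ge4$ consists of disjoint parts $V_1,\dots,V_m$ and a band from $V_i$ to $V_{i+1}$ for each $i$ modulo $m$, such that the two widths at each part have sum $d$.

\begin{lemma}\label{neck}
A necklace $G$ of length $m$ has $c(G)\le d+1$ in each of the following cases:
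\begin{itemize}
\item[(a)] $m\ge6$;
\item[(b)] $m=4$ and $d$ is odd;
\item[(c)] $m=4$, $d\ge4$, every width is $d/2$, and the sum of the four offsets is not congruent to $2$ modulo $d$.
\end{itemize}
\end{lemma}

\pf{Lemma \ref{neck}}
Let $S$ be a club with at least two vertices. Since $m\ne3,5$, the graph $G$ has no cycle of length $3$ or $5$. A shortest odd cycle in a graph is isometric, so in a graph of diameter two it has length at most $5$. Hence $S$ induces a bipartite graph. Having diameter at most two, this graph is complete bipartite, say with sides $A$ and $B$.

Suppose that one side, say $A$, lies in a single part $V_i$. Then $B\subseteq V_{i-1}\cup V_{i+1}$. If $B$ meets only one of these parts, (\ref{band}) gives $|S|\le d$. If it meets both, two applications of (\ref{band}) give $2|A|+|B|\le d+2$, and so $|S|\le d+1$.

Otherwise each side meets two parts. Then $m=4$, all four sets $S_i=S\cap V_i$ are nonempty, and each $S_i$ is completely joined to $S_{i+1}$. In case (b), two opposite bands have width at most $(d-1)/2$, and (\ref{band}) applied to them gives $|S|\le d+1$. In case (c), $|S|\ge d+2$ would force $|S|=d+2$ and equality in (\ref{band}) for all four bands. Each $S_i$ would then be an interval. Writing $x_i$ for its first element and $t_i$ for the offset from $V_i$ to $V_{i+1}$, we would have $x_{i+1}=x_i+|S_i|-1+t_i$. Summing gives $\sum t_i\equiv4-|S|\equiv2\pmod d$, which is excluded.
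\done

For $n=kd+1$ we will often use the following arrangement, which we call a \emph{frame}. Take one part $V_i$ for each color $i$, and one more vertex $\infty$. Give color $i$ to all edges inside $V_i\cup\{\infty\}$, and use color $i$ on no other edge that meets $V_i$. Then $V_i\cup\{\infty\}$ is a component of color $i$ with $d+1$ vertices. It remains only to color the edges between parts and to bound the clubs that they form.

\begin{lemma}\label{odd}
If $d\ge3$ is odd, $k\ge4$ and $k\ne5$, then $(k,d)$ is good.
\end{lemma}

\pf{Lemma \ref{odd}}
Take parts $V_1,\dots,V_k$. Split the edges between each two parts into a \emph{narrow} band of width $(d-1)/2$ and a \emph{wide} band of width $(d+1)/2$. Two disjoint perfect matchings $F,F'$ of a set of indices form a union of even cycles. So the narrow bands along $F$ and the wide bands along $F'$ form vertex-disjoint necklaces of even length. By Lemma \ref{neck}, their clubs have at most $d+1$ vertices.

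Let $k$ be even, so that $n=kd$. Give color $k$ to all edges inside parts. Take a one-factorization $F_1,\dots,F_{k-1}$ of $K_k$, with subscripts read modulo $k-1$. For $i<k$, give color $i$ to the narrow bands along $F_i$ and the wide bands along $F_{i+1}$. This is the required coloring.

Let $k\ge7$ be odd, so that $n=kd+1$. By the theorem of Mullin and Wallis \cite{MW}, there is a Room square of side $k$. Equivalently, the complete graph on $\{*,1,\dots,k\}$ has two one-factorizations such that any factor of the first shares at most one edge with any factor of the second. Take from each the factor containing $\{*,i\}$, and delete that edge to obtain $F_i$ and $F_i'$. These are disjoint perfect matchings of $\{1,\dots,k\}\setminus\{i\}$. Use a frame, and give color $i$ to the narrow bands along $F_i$ and the wide bands along $F_i'$.
\done

\begin{lemma}\label{even}
If $d$ is even and $k\ge7$, then $(k,d)$ is good.
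\end{lemma}

\pf{Lemma \ref{even}}
Put $m=k-1$ and index the colors by $\Z_m\cup\{*\}$. Let $z_0,\dots,z_{m-1}$ be Walecki's zigzag ordering $0,1,-1,2,-2,\dots$ of $\Z_m$, in which $z_j-z_{j-1}=\pm j$. Define cycles
\[
Q_*=(0,1,\dots,m-1),\qquad Q_i=(*,\,i+z_1,\dots,i+z_{m-1})\quad(i\in\Z_m).
\]
Each has length $m\ge6$ and omits its own index.

Every pair of indices is an edge of exactly two of these cycles. The pair $\{*,x\}$ occurs for $i=x-z_1$ and $i=x-z_{m-1}$. For $2\le j\le m-1$, the edges $\{i+z_{j-1},i+z_j\}$ with $i\in\Z_m$ run through the list $\{x,x+j\}$ with $x\in\Z_m$, and the edges of $Q_*$ do the same for $j=1$. Each pair in $\Z_m$ appears exactly twice in these lists.

Use a frame. Split the edges between $V_x$ and $V_y$ into two bands of width $d/2$, and give them the colors of the two cycles containing $\{x,y\}$. The bands of each color form a necklace of length $m$, so Lemma \ref{neck}(a) applies.
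\done

\begin{lemma}\label{five}
The pair $(5,d)$ is good for every $d\ge2$.
\end{lemma}

\pf{Lemma \ref{five}}
For $d=2$, color the pairs of $\Z_{11}$ by their lengths. Each class is an $11$-cycle, whose clubs have at most three vertices. For $d\ge3$ use a frame with parts $V_0,\dots,V_4$.

First let $d=2s\ge4$. For $i\in\Z_5$, the map $x\mapsto2x-i$ is a $4$-cycle on $\Z_5\setminus\{i\}$. Color $i$ will consist of a band of width $s$ from $V_x$ to $V_{2x-i}$ for each $x\ne i$. Thus between $V_x$ and $V_y$ there are two bands, one in each direction, with colors $2x-y$ and $2y-x$. They partition the edges between these parts if one has offset $0$ and the other has offset $1$.

The map $\{x,y\}\mapsto\{2x-y,2y-x\}$ preserves sums and multiplies differences by $3$, so it permutes the pairs of $\Z_5$. Hence every two colors share exactly one pair of parts. Take a tournament on the colors with outdegrees $4,3,1,1,1$, namely a directed triangle with two dominating vertices added in turn. On the pair of parts shared by two colors, give offset $1$ to the winner and offset $0$ to the loser. In each necklace the offsets add up to $4$, $3$ or $1$, so Lemma \ref{neck}(c) applies.

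Now let $d=2r+1\ge3$. Assign bands by the following table, where $xy$ stands for a band between $V_x$ and $V_y$.
\[
\begin{array}{c|ccc}
\mbox{color}&\mbox{width }1&\mbox{width }r&\mbox{width }r+1\\ \hline
0&12,\ 34&13,\ 14,\ 23,\ 24&\\
1&&02,\ 34&03,\ 24\\
2&&01,\ 34&04,\ 13\\
3&&04,\ 12&02,\ 14\\
4&&03,\ 12&01,\ 23
\end{array}
\]
The widths on each pair have sum $d$. Give each band of color $0$ offset $0$ from the lower index to the higher, and fit the other bands into the remaining differences. The bands of colors $1$ to $4$ form necklaces covered by Lemma \ref{neck}(b).

Let $S\subseteq V_1\cup\dots\cup V_4$ be a club of color $0$. Let $A\subseteq\Z_d$ be the set of residues that occur in $S\cap(V_1\cup V_2)$, and define $B$ in the same way from $V_3\cup V_4$. If $A$ or $B$ is empty, then $|S|\le2$. Otherwise, note that a path with at most two edges from $V_1\cup V_2$ to $V_3\cup V_4$ crosses between these sets exactly once, and that its other edge, if any, preserves the residue. Hence $B-A\subseteq[0,r-1]$. By (\ref{band}), $|S|\le2(|A|+|B|)\le2r+2=d+1$.
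\done

\begin{lemma}\label{foursix}
If $d$ is even and $k\in\{4,6\}$, then $(k,d)$ is good.
\end{lemma}

\pf{Lemma \ref{foursix}}
Let $d=2s$ and $n=2ks+1$. For $0\le j\le k-1$, let $D_j$ be the circle graph on $\Z_n$ determined by $[js+1,(j+1)s]$. We use Fowler's coloring. The lengths in $[1,2s]$ are divided between two colors by parity. When $k=6$, so are the lengths in $[2s+1,4s]$. Each remaining $D_j$ is a color class.

For $j<k/2$, multiplication by $2$ carries $D_j$ and $D_{k-1-j}$ to the circle graphs determined by the even and the odd numbers in $[2js+1,(2j+2)s]$, respectively. So every color class is isomorphic to $D_0$, $D_{k-1}$ or $D_{k-2}$, or to $D_1$ with $k=6$. We show that a club $S$ in any of these graphs has at most $2s+1$ vertices. For $D_0$ this is Lemma \ref{arc}.

\medskip
\emph{The graph $D_{k-1}$.} The neighborhood of $0$ is $T=[(k-1)s+1,(k+1)s]$. As $T=-T$, the lengths in $[2s,(k-1)s]$ are forbidden. We may assume that $0\in S$, and then $S\setminus\{0\}\subseteq[1,2s]\cup T\cup[-2s,-1]$. This last set is the union of the $2s$ triples
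\[
\{x,\ x+(k-1)s,\ x+2(k-1)s\},\qquad1\le x\le2s
\]
(compare Lemma 8 of \cite{Fow}). The pairs in each triple have the forbidden lengths $(k-1)s$, $(k-1)s$ and $2s+1$. Hence $|S|\le2s+1$.

\medskip
\emph{The graph $D_1$ with $k=6$.} The length $s$ is forbidden, and so is every length greater than $4s$. By Lemma \ref{arc}, either $|S|\le2$ or we may assume that $S\subseteq[0,4s]$. The interval $[1,4s]$ splits into $2s$ pairs of length $s$, so $|S|\le2s+1$.

\medskip
\emph{The graph $D_{k-2}$.} Pairs with a common neighbor have length less than $s$ or in $[2s+1,4s-1]$. So the lengths in $[s,2s]$ are forbidden, and every step of $S$ is less than $s$ or greater than $2s$. A difference that starts below $s$ and grows by steps less than $s$ cannot jump over $[s,2s]$. Therefore the steps greater than $2s$ cut $S$ into $q\ge1$ runs, each lying in an interval of $s$ points, and
\[
|S|\le\min(qs,\ n-2qs).
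\]
This is at most $2s+1$ unless $k=6$ and $q\in\{3,4\}$.

In these cases $n=12s+1$, and neither $4s$ nor any element of $[5s+1,7s]$ is a difference of two elements of $S$. Lift the runs to sets of integers $A_1<\dots<A_q<A_1+n$. For $i<j$, the set $A_j-A_i$ lies in an interval of $2s-1$ points. So its elements are either all at most $5s$ or all at least $7s+1$.

Let $q=4$. Apply the last remark to $A_3-A_1$. It shows that either $A_1,A_2,A_3$ or $A_3,A_4,A_1+n$ lie in an interval of $5s+1$ points. The two steps between these runs skip at least $4s$ points, so the three runs have at most $s+1$ elements in all. The fourth has at most $s$.

Let $q=3$. The three steps between runs have sum at least $n-3(s-1)>9s$, so we may assume that the step from $A_1$ to $A_2$ exceeds $3s$. If it exceeds $7s$, then $|S|\le n-11s=s+1$. Otherwise $A_2-A_1\subseteq[3s,5s]\setminus\{4s\}$. Then $A_1+4s$ and $A_2$ are disjoint, and any two elements of their union differ by at most $s$. Hence $|A_1|+|A_2|\le s+1$, and again $|S|\le2s+1$.
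\done

Lemmas \ref{odd} and \ref{five} cover every $k\ge4$ when $d\ge3$ is odd. Lemmas \ref{even}, \ref{five} and \ref{foursix} cover every $k\ge4$ when $d$ is even. This proves Theorem \ref{t4}.
\done

\end{document}
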